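\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8,twoside=false]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pq}{\mathbf P}
\newcommand{\Eq}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Sv}{\mathcal S}
\newcommand{\B}{\mathfrak B}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[The contact process on scale-free spatial networks]{The contact process on scale-free spatial networks:\\ continuity of the phase transition and metastability}
\author{Claude}
\date{Autonomous unpublished manuscript}

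\begin{abstract}
We study the contact process in dimension $d\ge2$ on the random connection hypergraph, with one infection rate for each vertex type, and on related networks such as the Boolean model with power-law radii. For all tail exponents and all sufficiently large vertex densities, we show that survival is equivalent to a finite-size condition. It follows that the survival probability is continuous in the rates, so that the critical process dies out, and that the survival region is unchanged when the two rates are exchanged. At every point of this region, the extinction time in a box is exponential in the volume, the metastable density is the survival probability of the dual process, and complete convergence holds.
\end{abstract}

\maketitle

\section{Introduction}

The contact process is the basic model of an infection that can be caught repeatedly \cite{Lig}. On $\Z^d$, much of what is known about it rests on the theorem of Bezuidenhout and Grimmett \cite{BG}, which says that survival can be certified in a finite piece of space-time. Here we prove a theorem of this kind for scale-free spatial networks.

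Two questions motivate it. The first concerns the infinite network: does an epidemic emerge continuously as the infection rates increase, or can its probability jump? The second concerns finite populations: if the infection can survive on the infinite network, must it persist for an exponentially long time in a large box, and at what density?

Our starting point is the work of Fernley, Hirsch and Valesin \cite{FHV}. They find the small-rate exponent of the survival probability on the one-dimensional random connection hypergraph, a bipartite network with two infection rates, and they interpret this probability as a metastable density. Their analysis, like those of \cite{BHSV,GG,LMSV}, takes place in a regime where vertices of high degree are close to one another in the graph. An explicit chain of such vertices then carries the infection at any rate. In higher dimensions there are regimes where long edges are rare and these vertices are too far apart for that strategy. A positive threshold is expected there \cite{JLM1}, and nothing explicit is known about how the infection survives just above it.

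The main new feature of our argument is that it needs no survival strategy. We show that survival, however it comes about, makes long journeys cheap: the infection gets from any point of a backbone to any other at distance $\ell$ with probability at least $\exp(-\ell^{o(1)})$. A power-law degree distribution, whatever its exponent, supplies enough time to make such journeys. This gives the finite-size condition, and Theorem~\ref{thm:main} then answers both questions. We never increase the infection rates, which is why the result applies at criticality, and we do not use self-duality, which fails when there are two rates.

Section~\ref{s:model} defines the models and states the theorem. Section~\ref{s:cost} bounds the cost of transmission. Section~\ref{s:nec} derives the finite-size condition from survival, and Section~\ref{s:suf} draws the consequences. The geometric estimates on the graph are collected in the Appendix.

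\section{Background, model definition and main results}\label{s:model}

\subsection{Classical contact process and static disorder}

In the classical contact process, infected vertices recover at rate $1$ and infect each neighbour at rate $\lambda$. On $\Z^d$, the finite-size condition of \cite{BG} implies that the critical process dies out. It also yields complete convergence and exponential extinction times for all $\lambda>\lambda_c$; see \cite[Part~I]{Lig}. The proof restarts the infection many times, and uses that each restart takes place in fresh randomness.

This argument has been adapted to environments that are refreshed in time \cite{SW}. For static environments, studied since \cite{BDS,Klein}, it breaks down, because a restart takes place in a part of the medium that the infection has itself selected. Published results avoid the difficulty in one of two ways. Some work in a half-space, where unexplored territory is always available (see \cite{Yao}). Others take the rates so large that a homogeneous subsystem is already supercritical \cite{GM12,SV2}.

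On scale-free spatial graphs, exponential extinction times are known in the ultrasmall regime \cite{BHSV,GG,LMSV}, and up to a logarithmic correction in a small-world regime \cite{BHSV}. The metastable density of hyperbolic random graphs is identified in \cite{LMSV}. For general locally convergent graphs, Jahnel, L\"uchtrath and M\"onch \cite{JLM2} show that the metastable density is at most the survival probability of the limit, and that, for sparse graphs, exponential survival cannot occur below the threshold of the limit. They single out the converse as the main difficulty. Theorem~\ref{thm:main} provides it for the networks below.

\subsection{Scale-free spatial networks}

Fix $d\ge2$, a density $\beta>0$ and a set of types $I$. The vertices of the graph $\G$ are the points of a Poisson process on $\R^d\times(0,1)\times I$, with intensity $\beta$ times Lebesgue measure for each type. The three coordinates are the \emph{position}, the \emph{mark} and the \emph{type}. We write $|x-y|$ for the Euclidean distance between positions. We consider two models.

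\begin{itemize}
\item[(H)] \emph{Random connection hypergraph} \cite{BHJO,FHV}. Here $I=\{1,2\}$ and $\gamma_1,\gamma_2\in(0,1)$. A type-1 vertex $x$ with mark $u$ and a type-2 vertex $y$ with mark $v$ are adjacent if $|x-y|^d\le u^{-\gamma_1}v^{-\gamma_2}$.
\item[(W)] \emph{Weight-dependent geometric graph.} Here $I=\{1\}$, $\gamma_1\in(0,1)$ and $\gamma_2\in[0,1)$. Vertices with marks $u,v$ are adjacent if $|x-y|\le R(u,v)$. The function $R$ is symmetric and measurable, with $R_0\le R\le2R_0$, where $R_0(u,v)^d=(u\wedge v)^{-\gamma_1}(u\vee v)^{-\gamma_2}$.
\end{itemize}

Model (W) includes the Boolean model with Pareto radii ($\gamma_2=0$). It also includes the threshold versions of geometric inhomogeneous random graphs ($\gamma_2=\gamma_1$) and of the age-dependent random connection model ($\gamma_2=1-\gamma_1$). In both models the degrees have finite mean and a power-law tail.

Two vertices are \emph{partners} if they have different types in (H); in (W), any two vertices are partners. The \emph{radius} of a type-$i$ vertex $x$ with mark $u$ is $\varrho(x):=u^{-\gamma_i/d}\ge1$. With $a:=2\vee(1+\gamma_2/\gamma_1)$, we have
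\begin{equation}\label{eq:radius}
\begin{gathered}
x\text{ is adjacent to every partner within distance }\varrho(x),\\
\text{and every edge }xy\text{ satisfies }|x-y|\le2(\varrho(x)\vee\varrho(y))^a.
\end{gathered}
\end{equation}
Let $\Lambda_r(z):=z+[-r,r]^d$ and $\Lambda_r:=\Lambda_r(0)$. We use the same symbol for a region, the set of vertices in it, and the subgraph they induce. Diameters are Euclidean unless stated otherwise.

\subsection{Contact process on $\G$ with type-dependent infection rates}

Let $\lambda=(\lambda_i)_{i\in I}\in(0,\infty)^I$. An infected vertex of type $i$ recovers at rate $1$ and infects each neighbour at rate $\lambda_i$. The \emph{dual rates} are $\lambda^\dagger:=(\lambda_2,\lambda_1)$ in (H) and $\lambda^\dagger:=\lambda$ in (W). We write $\Pq$ for the law of the process given the graph, and $\PP$ for the law that also averages over the graph.

Let $\xi^A_t$ be the infected set at time $t$ when $A$ is infected initially, and put
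\[
\theta^\G_\lambda(A):=\Pq(\xi^A_t\neq\varnothing\text{ for all }t).
\]
Let $\theta_i(\lambda)$ be the annealed survival probability when the process starts from an extra type-$i$ vertex, placed at the origin with a uniform mark. The \emph{survival region} is
\[
\Sv:=\{\lambda:\theta_1(\lambda)>0\}.
\]
By Mecke's formula and ergodicity, $\lambda\in\Sv$ if and only if almost surely some vertex starts a surviving infection. In particular, the choice of type in the definition of $\Sv$ does not matter.

Three heuristic observations explain the proof.

\begin{itemize}
\item[(a)] \emph{Stars.} A box of side $\ell$ contains vertices of degree $\ell^{c}$, which hold the infection for a time $\exp(\ell^{c})$. When $c$ is small, this is far too short to pay a constant factor for each edge of a path of length $\ell$.
\item[(b)] \emph{Free crossings.} A surviving infection crosses a box of side $\ell$ at no cost. By positive association and symmetry, its landing place can be prescribed up to a box of side $\ell/K$, for any fixed $K$. However, the landing vertex may be a poor place from which to continue.
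\item[(c)] \emph{Paying for restarts.} Call $-\log\Pq(x\text{ infects }y)$ the cost from $x$ to $y$. After each landing we pay the worst cost within the small box, and so move to a good starting vertex. About $\log K$ landings suffice to reach any target. Hence the worst cost at scale $\ell$ is about $\log K$ times the worst cost at scale $\ell/K$. As $K$ is arbitrary, the cost is $\ell^{o(1)}$, which the stars in (a) can afford.
\end{itemize}

\subsection{Main result}

Let $\tau_n$ be the extinction time of the process on $\Lambda_n$ started with every vertex infected. Let $\nu$ be the upper invariant measure of the process on $\G$.

\begin{theorem}\label{thm:main}
In either model, there is $\beta_0=\beta_0(d,\gamma_1,\gamma_2)$ such that the following holds for all $\beta\ge\beta_0$.
\begin{enumerate}
\item[(I)] The functions $\theta_i$ are continuous on $(0,\infty)^I$. In particular, $\Sv$ is open and the process dies out at every critical point $\lambda\in\partial\Sv\cap(0,\infty)^I$. Moreover, $\lambda\in\Sv$ if and only if $\lambda^\dagger\in\Sv$.
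\item[(II)] If $\lambda\in\Sv$, there are $c,C>0$ such that $\PP(e^{cn^d}\le\tau_n\le e^{Cn^d})\to1$. If $\lambda\notin\Sv$, then $\PP(\tau_n\le\exp(n^{1+\varepsilon}))\to1$ for every $\varepsilon>0$.
\item[(III)] If $\lambda\in\Sv$, there is $c>0$ with the following property. Let $t_n\to\infty$ with $t_n\le e^{cn^d}$, and start the process on $\Lambda_n$ with every vertex infected. Then the proportion of type-$i$ vertices that are infected at time $t_n$ converges in probability to $\theta_i(\lambda^\dagger)$.
\item[(IV)] For each $\lambda$, almost every $\G$ and every finite set $A$, the law of $\xi^A_t$ converges weakly as $t\to\infty$ to $(1-\theta^\G_\lambda(A))\,\delta_\varnothing+\theta^\G_\lambda(A)\,\nu$.
\end{enumerate}
\end{theorem}

\begin{remark}[Two rates]
With two rates, the metastable density is a survival probability with the rates \emph{exchanged}; compare \cite[Remark~1]{FHV}. The two types have different degree distributions when $\gamma_1\ne\gamma_2$, so no symmetry of the graph exchanges the rates. The last assertion of (I) is what guarantees that the density in (III) is positive.
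\end{remark}

\begin{remark}[Scope]
The bound $\beta_0$ does not depend on $\lambda$. It is used only for the percolation geometry of $\G$, in Lemma~\ref{lem:reg}. We do not treat smaller densities, random edges given the marks, or $d=1$. The heavy tail is essential, and enters through \eqref{eq:star}. We also do not decide for which exponents the complement of $\Sv$ is non-empty. The conjecture in \cite{JLM1} is that this happens when long edges are rare and the degrees have a finite $d$-th moment; see \cite{MS} for light-tailed examples. Where the complement is empty, (II)--(IV) hold at all rates.
\end{remark}

The theorem follows from two propositions about a \emph{block condition}, given in Definition~\ref{def:block}. For a finite graph $D$, let $T(D)$ be the mean extinction time on $D$ from full infection. We assume $\beta\ge\beta_0$ from now on.

\begin{proposition}[Necessity]\label{prop:nec}
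Suppose that $\lambda\in\Sv$, or that $\limsup_n\PP(T(\Lambda_n)\ge\exp(n^{1+\varepsilon}))>0$ for some $\varepsilon>0$. Then the block condition holds at $\lambda$.
\end{proposition}

\begin{proposition}[Sufficiency]\label{prop:suf}
Suppose that the block condition holds at $\lambda$. Then $\lambda\in\Sv$, and there is $c>0$ such that almost surely, for every finite set $A$:
\begin{enumerate}
\item[(i)] the function $\mu\mapsto\theta^\G_\mu(A)$ is lower semicontinuous at $\lambda$;
\item[(ii)] for every $\varepsilon>0$, with the infimum taken over cubes $Q\supset\Lambda_{\varepsilon n}$ of side $2n$,
\[
\liminf_{n\to\infty}\ \inf_Q\ \Pq\big(\text{the process on $Q$ started from $A$ is alive at time }e^{cn^d}\big)\ge\theta^\G_\lambda(A).
\]
\end{enumerate}
\end{proposition}

Most of the work goes into Proposition~\ref{prop:nec}. The square-root trick and the idea of steering come from \cite{BG,GM90}. The comparison between the lifetime of a region and the distance the infection can travel from it is central to \cite{MS}. What we add is the recursion (c), in Proposition~\ref{prop:cost}, and a way of turning it into a block condition. The latter needs care, because a cheap journey may be very slow. We choose a scale at which lifetimes greatly exceed travel times, and then apply a two-arm estimate in the spirit of \cite{AKN}. Proposition~\ref{prop:suf} is a comparison with oriented percolation, together with a proof that a surviving infection cannot avoid the good blocks.

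\subsection{Graphical construction and block condition}

Each vertex carries recovery marks at rate $1$. Each oriented edge leaving a type-$i$ vertex carries arrows at rate $\lambda_i$. An \emph{infection path} moves forward in time, avoids recovery marks, and makes finitely many jumps, all along arrows. Then $\xi^A_t$ is the set of endpoints at time $t$ of infection paths from $A\times\{0\}$. Reversing time and all arrows turns the rates $\lambda$ into $\lambda^\dagger$.

Up to a null event, the process survives if and only if it infects infinitely many vertices. Indeed, it dies out on finite graphs, while each newly infected vertex stays infected for a time $t$ with probability $e^{-t}$.

The extinction time $\tau_D$ from full infection on a finite graph $D=(V,E)$ satisfies
\begin{equation}\label{eq:T}
\Pq(\tau_D\le t)\le t/T(D),\qquad \Pq(\tau_D>t)\le T(D)/t,\qquad T(D)\le e^{C(|V|+|E|)}.
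\end{equation}
The first bound, also used in \cite{SV1}, follows from $\Pq(\tau_D>kt)\le\Pq(\tau_D>t)^k$. For the last, ask that in one unit of time every vertex has a recovery mark and there are no arrows. Constants $c,C$ may change from line to line, and may depend on the model and on $\lambda$.

Fix $\delta:=\gamma_1/(20ad)$. Let $L$ be an integer and $z\in L\Z^d$. Let $W_z$ be the union of the components of $\Lambda_L(z)$ with diameter at least $2L^\delta$. Define $W_z^+$ in the same way from $\Lambda_{2L}(z)$, and put $D_z:=\Lambda_{4L}(z)$. Note that $W_{z'}\subset W^+_z$ whenever $|z-z'|_\infty\le L$. Given $h>0$ and an integer $k\ge0$, let $O(z,k)$ be the event that:
\begin{itemize}
\item[(O1)] some infection path inside $W_z$ spans the time interval $[kh,(k+2)h]$;
\item[(O2)] for $j\in\{k,k+1\}$ and any two infection paths $g,g'$ inside $W_z^+$ spanning $[jh,(j+1)h]$, some infection path inside $D_z$ leads from the starting point of $g$ to the endpoint of $g'$.
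\end{itemize}

The constants $\varepsilon_0,C_1,L_0$ in the next definition depend only on $d,\gamma_1,\gamma_2$, and are fixed in Section~\ref{s:suf}.

\begin{definition}\label{def:block}
Given $L$, $h$ and a set $U$ of rates, the block $z\in L\Z^d$ is \emph{good} if:
\begin{itemize}
\item[(G1)] $D_z$ has at most $L^{d+1}$ vertices, $W_z^+$ lies in one component of $D_z$, and every cube of side $L^\delta$ in $\Lambda_L(z)$ contains vertices of all types;
\item[(G2)] $\Pq(O(z,0))\ge1-\varepsilon_0$ for all rates in $U$.
\end{itemize}
The \emph{block condition} holds at $\lambda$ if there are $L\ge L_0$, $h>0$ and a compact neighbourhood $U\subset(0,\infty)^I$ of $\lambda$ such that $\PP(0\text{ is good})\ge1-L^{-C_1}$.
\end{definition}

The event $O(z,0)$ is invariant under time reversal. So the block condition holds at $\lambda$ if and only if it holds at $\lambda^\dagger$.

\section{The cost of transmission}\label{s:cost}

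\subsection{The backbone}

Tile $\R^d$ by \emph{cells}, the cubes of the grid $(2d)^{-1}\Z^d$. A cell is \emph{full} if it contains vertices of all types. By \eqref{eq:radius}, the vertices in a connected set of full cells induce a connected graph.

The \emph{backbone} $\B$ is the set of vertices lying in an infinite component of full cells. Its local version $\B_s\supset\B$ is the set of vertices lying in a component of full cells of diameter at least $s$. A vertex is \emph{$r$-core} if it belongs to $\B$ or has a neighbour in $\B$ within distance $r$. We call events \emph{very likely} if their complements have probability decaying faster than every power of the scale. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:reg}
There is $\beta_0$ such that the following holds for $\beta\ge\beta_0$. Fix $\delta'>0$ and let $n^{\delta'}\le r\le n^{1/2}$. As $n\to\infty$, the event $\mathcal R(n,r)$ that all of the following hold is very likely.
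\begin{itemize}
\item[(R1)] Every cube of side $r$ in $\Lambda_n$ contains at most $r^{d+1}$ vertices, and contains vertices of $\B$ of all types. Also, $\B_r\cap\Lambda_n=\B\cap\Lambda_n$.
\item[(R2)] Every path in $\Lambda_n$ of diameter at least $r$ contains an $r$-core vertex.
\item[(R3)] If $Q\subset\Lambda_n$ is a cube of side $\ell\ge r$, any two vertices of $\B\cap Q$ are joined by a path with at most $C\ell r^d$ vertices that stays within distance $r$ of $Q$.
\end{itemize}
\end{lemma}

Following a self-avoiding path up to its first $r$-core vertex, we obtain one more property on $\mathcal R(n,r)$, for every cube $Q\subset\Lambda_n$.
\begin{itemize}
\item[(R4)] If the component of $x$ in $Q$ has diameter at least $2r$, then $x$ is joined to $\B$ by a path with at most $Cr^{d+1}$ vertices that stays within distance $r$ of $Q$. Every other component of $Q$ has at most $Cr^{d+1}$ vertices.
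\end{itemize}
By the Borel--Cantelli lemma, $\G$ almost surely has a unique infinite component, and it contains $\B$.

\begin{lemma}\label{lem:long}
If $\gamma_1+\gamma_2\le1$, there is $\eta_0>0$ such that, for all $\ell\ge5$, with probability at least $\eta_0$ no edge joins $\Lambda_\ell$ to the complement of $\Lambda_{2\ell}$.
\end{lemma}

\subsection{One macroscopic step}

To keep track of time, we fix a discount rate $\kappa\in[0,1]$. Let $\sigma$ be the first time at which the process on a finite graph $D$, started from $x$, infects $y$. The \emph{cost} from $x$ to $y$ is
\[
c_D(x,y):=-\log\Eq[e^{-\kappa\sigma};\,\sigma<\infty].
\]
It decreases when $D$ grows. By the strong Markov property and monotonicity, it satisfies the triangle inequality. The cost of an edge, in either direction, is at most $\max_i\log(1+2/\lambda_i)$. All constants in this section are uniform in $\kappa$.

For integers $s,\ell$ and $z,v\in s\Z^d$, define the event
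\[
A_\ell(z,v):=\big\{c_{\Lambda_{9\ell}(z)}(x,y)\le(2d+3)\log s\ \text{ for some }x\in\B\cap\Lambda_s(z),\ y\in\B\cap\Lambda_s(z+v)\big\}.
\]
It depends only on the graph, and it is increasing in the Poisson process of vertices.

\begin{lemma}\label{lem:step}
Let $\lambda\in\Sv$, $K\ge4$ and $\varepsilon>0$. There are $\eta\in(0,1)$ and $s_0$ with the following property. Suppose that $s\ge s_0$, that $\ell\in\{4s,5s,\dots,Ks\}$, and that $\PP(\kappa T(\Lambda_{8\ell})>1)\le\eta$. Then there is a deterministic $v\in s\Z^d$ with
\[
\ell/2\le|v|_\infty\le9\ell\qquad\text{and}\qquad\PP(A_\ell(0,v))\ge1-\varepsilon.
\]
\end{lemma}

\begin{proof}
We work on $\mathcal R(n,r)$ with $n=10\ell$ and $r=n^{\delta'}$, where $\delta'=\frac12\min_{i\in I}\gamma_i$. All limits are as $s\to\infty$.

\emph{Case $\gamma_1+\gamma_2>1$.} Take $v=\ell e_1$. With probability $1-o(1)$, there are partners in $\Lambda_{s/2}$ and $\Lambda_{s/2}(v)$ whose marks are at most $s^{-d}\log s$. They are adjacent, since $(s^d/\log s)^{\gamma_1+\gamma_2}\gg\ell^d$. Their radii exceed $\sqrt d\,r$. So by (R1), each of them is equal or adjacent to a vertex of $\B$ within distance $s/2$. The resulting path has at most three edges, and $A_\ell(0,v)$ occurs.

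\emph{Case $\gamma_1+\gamma_2\le1$.} Since $\lambda\in\Sv$ and the infinite component contains $\B$, with positive probability some vertex of $\B$ starts a surviving infection. By ergodicity under $\Z^d$, this has probability one. Hence, outside an event of probability $\eta+o(1)$, we have
\begin{equation}\label{eq:typical}
\mathcal R(n,r),\qquad\theta^\G_\lambda(\B\cap\Lambda_s)\ge\tfrac12,\qquad\kappa T(\Lambda_{8\ell})\le1 .
\end{equation}
Let $N$ be the event that no edge joins $\Lambda_\ell$ to $\Lambda_{2\ell}^c$ and no edge joins $\Lambda_{4\ell}$ to $\Lambda_{8\ell}^c$. It is decreasing. By Lemma~\ref{lem:long} and the Harris--FKG inequality for Poisson processes \cite[Theorem~20.4]{LP}, we have $\PP(N)\ge\eta_0^2$.

Fix a graph satisfying \eqref{eq:typical} and $N$. If the infection from $\B\cap\Lambda_s$ survives, some infection path leaves $\Lambda_{4\ell}$. Stopped at its first exit, this path lies in $\Lambda_{8\ell}$. The part after its last visit to $\Lambda_\ell$ starts in $\Lambda_{2\ell}$, so it has diameter at least $2\ell$. By (R2), it contains an $r$-core vertex.

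Thus the process on $\Lambda_{8\ell}$ started from $\B\cap\Lambda_s$ infects an $r$-core vertex outside $\Lambda_\ell$ with probability at least $1/2$. By \eqref{eq:T}, it does so by time $4T(\Lambda_{8\ell})$ with probability at least $1/4$. By (R1), $\Lambda_{8\ell}$ has at most $s^{d+1}$ vertices. A union bound therefore gives $x\in\B\cap\Lambda_s$ and an $r$-core vertex $y'\in\Lambda_{8\ell}\setminus\Lambda_\ell$ with
\[
c_{\Lambda_{8\ell}}(x,y')\le4+\log(4s^{2d+2}).
\]
At most one more edge leads from $y'$ to a vertex of $\B$ within distance $r$. So $A_\ell(0,v)$ occurs for some $v$ in the stated range.

The events $A_\ell(0,v)^c$ and $N$ are all decreasing, so Harris--FKG gives
\[
\eta_0^2\prod_v\PP\big(A_\ell(0,v)^c\big)\le\PP\Big(N\cap\bigcap_vA_\ell(0,v)^c\Big)\le\eta+o(1).
\]
There are at most $(19K)^d$ factors. If $\eta$ is small and $s$ is large, one of them is at most $\varepsilon$.
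\end{proof}

\subsection{Steering and the recursion}

Put $M:=4d$. For an integer $s$ and $z\in\Z^d$, define
\[
X_s(z):=s^{d+2}\wedge\max\big\{c_{\Lambda_{Ms}(z)}(x,y):\ x,y\in\B_s\cap\Lambda_s(z)\big\},\qquad X_s:=X_s(0),
\]
with $\max\varnothing:=0$. This variable depends only on the vertices in $\Lambda_{Ms}(z)$, and its law does not depend on $z$.

\begin{proposition}[Subpolynomial cost]\label{prop:cost}
Let $\lambda\in\Sv$ and $p\ge2$. There are an integer $K$ and constants $\eta\in(0,1)$, $C<\infty$ such that, whenever $s$ is a power of $K$ and $\PP(\kappa T(\Lambda_{8s})>1)\le\eta$,
\[
\|X_s\|_p:=\EE[X_s^p]^{1/p}\le Cs^{2d/p}.
\]
\end{proposition}

For $\kappa=0$ the condition on $T$ is empty, and we recover the claim made in the introduction.

\begin{proof}
Let $K\ge M$, to be chosen, and put $L:=Ks$. We bound $X_L$ in terms of the variables $X_s(z)$ with $z\in Z:=s\Z^d\cap\Lambda_{(M-1)L}$. Write $J:=|Z|\le(2MK)^d$. Assume that $s$ is large and that $\PP(\kappa T(\Lambda_{8L})>1)\le\eta$. Since $T$ is monotone, Lemma~\ref{lem:step} gives a vector $v(\ell)$ for each $\ell\in\{4s,\dots,Ks\}$.

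Let $F$ be the event that $A_\ell(z,v')$ occurs for all these $\ell$, all $z\in Z$, and all images $v'$ of $v(\ell)$ under the symmetries of the cube. By symmetry and a union bound, we may choose $\varepsilon$ in Lemma~\ref{lem:step}, depending on $K$ and $p$, so that
\begin{equation}\label{eq:F}
J^2\,\PP(F^c)^{1/p}\le1.
\end{equation}
This fixes $\eta$. Let $\mathcal R:=\mathcal R(2ML,L^{1/4})$. On $\mathcal R$, the sets $\B_s$, $\B_L$ and $\B$ agree in $\Lambda_{2ML}$. By (R3), the truncation in the definition of $X_s(z)$ has no effect.

\emph{A crude bound.} Let $x,y\in\B\cap\Lambda_L$. Choose $z_0,z_*\in s\Z^d\cap\Lambda_L$ with $x\in\Lambda_s(z_0)$ and $y\in\Lambda_s(z_*)$. By (R1), the boxes $\Lambda_s(z)$ at neighbouring points of $Z$ share a vertex of $\B$. Following a lattice path from $z_0$ to $z_*$ gives
\begin{equation}\label{eq:crude}
X_L\le\sum_{z\in Z}X_s(z)\qquad\text{on }\mathcal R.
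\end{equation}

\emph{Steering.} Now suppose that $F$ also occurs. We construct points $z_1,z_2,\dots$ approaching $z_*$. Given $z_j$, put $\Delta:=|z_*-z_j|_\infty$, and stop if $\Delta<648ds$. Otherwise let $\ell$ be the largest multiple of $s$ that is at most $\Delta/(162d)$. Then $\ell\ge4s$ and $\ell\ge\Delta/(324d)$.

Permute the coordinates of $v(\ell)$ and change their signs to get an image $v'$ with $\langle v',z_*-z_j\rangle\ge\ell\Delta/2$. Set $z_{j+1}:=z_j+v'$. Since $|v'|^2\le81d\ell^2\le\ell\Delta/2$,
\[
|z_*-z_{j+1}|^2\le|z_*-z_j|^2-\frac{\ell\Delta}2\le\Big(1-\frac1{648d^2}\Big)|z_*-z_j|^2 .
\]
So the construction stops after at most $C_d\log K$ steps. Throughout, $|z_*-z_j|\le2\sqrt d\,L$. This ensures that $\ell\le L$, that $z_j\in Z$, and that $\Lambda_{9\ell}(z_j)$ and $\Lambda_{Ms}(z_j)$ lie in $\Lambda_{ML}$.

At step $j$, we move from the current vertex of $\B\cap\Lambda_s(z_j)$ to the starting vertex supplied by $A_\ell(z_j,v')$. This costs at most $X_s(z_j)$. We then move to $\B\cap\Lambda_s(z_{j+1})$ at cost at most $(2d+3)\log s$. After the last step, a bounded number of neighbouring boxes leads to $y$. Hence
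\begin{equation}\label{eq:steer}
X_L\le C_d\log K\,\Big(\max_{z\in Z}X_s(z)+\log s\Big)\qquad\text{on }\mathcal R\cap F.
\end{equation}

\emph{Moments.} Put $m:=\|X_s\|_p+\log s$ and $Y_z:=X_s(z)\mathbf 1\{X_s(z)>Jm\}$. Then $\EE Y_z\le mJ^{1-p}\le m/J$. The set $Z$ splits into $(2M+1)^d$ classes, in each of which the $Y_z$ are independent. For independent non-negative variables, Rosenthal's inequality \cite{Ros} states that $\|\sum Y_z\|_p\le C_p\big((\sum\EE Y_z^p)^{1/p}+\sum\EE Y_z\big)$. Therefore
\[
\Big\|\sum_{z\in Z}Y_z\Big\|_p\le C_{d,p}\,J^{1/p}m,\qquad\text{and also}\qquad\Big\|\max_{z\in Z}X_s(z)\Big\|_p\le J^{1/p}m .
\]
Using \eqref{eq:steer} on $\mathcal R\cap F$, \eqref{eq:crude} on $\mathcal R\setminus F$, and the truncation on $\mathcal R^c$, we get
\[
X_L\le C_d\log K\,\Big(\max_zX_s(z)+\log s\Big)+J^2m\,\mathbf 1_{F^c}+\sum_zY_z+L^{d+2}\,\mathbf 1_{\mathcal R^c}.
\]
The last term tends to zero in $L^p$ as $s\to\infty$. By \eqref{eq:F}, for large $s$ we obtain $\|X_L\|_p\le C'K^{d/p}(\log K)\,m$, where $C'$ depends only on $d$ and $p$.

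Choose $K$ with $C'\log K\le K^{d/p}$. Then, for all $s$ above some threshold,
\[
\|X_{Ks}\|_p\le K^{2d/p}\big(\|X_s\|_p+\log s\big).
\]
If the hypothesis on $T$ holds at one scale, it holds at all smaller scales. So we may iterate, starting at the threshold from the bound $X_s\le s^{d+2}$. Since $\sum_jjK^{-2dj/p}<\infty$, the result follows.
\end{proof}

\section{From survival to the block condition}\label{s:nec}

\subsection{Estimates on finite graphs}

For a finite graph $D$, let $p_t(x,y)$ be the probability that an infection path inside $D$ leads from $(x,0)$ to $(y,t)$. The \emph{total rate} of $D$ is the sum of the rates of all its recovery marks and arrows.

\begin{lemma}[Adjusting the time]\label{lem:smooth}
If $D$ has total rate $\rho$, then $p_t(x,y)\ge p_{t+s}(x,y)^2\,e^{-\rho s^2/t}$ for all $t>0$ and $s\ge0$.
\end{lemma}

\begin{proof}
The existence of the path depends only on the ordered list of marks and arrows. Hence $p_t(x,y)=\sum_k\pi_t(k)b_k$, where $\pi_t$ is the Poisson law with mean $\rho t$, and $b_k\in[0,1]$ does not depend on $t$. By Cauchy--Schwarz,
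\[
p_{t+s}(x,y)^2\le\sum_k\pi_t(k)b_k^2\cdot\sum_k\frac{\pi_{t+s}(k)^2}{\pi_t(k)}\le p_t(x,y)\,e^{\rho s^2/t}.\qedhere
\]
\end{proof}

The next lemma says that two long infection paths are likely to be linked. A coupling bound with a similar purpose is proved in \cite{SV1} for $\lambda>\lambda_c(\Z)$. We need one that holds at all rates.

\begin{lemma}[Two arms]\label{lem:arms}
Let $W\subset D$, and suppose that $p_{t_0}(x,y)\ge q$ for all $x,y\in W$. Let $A,B\subset W$, and let $t\ge mt_0$ for an integer $m\ge1$. Let $E$ be the event that:
\begin{itemize}
\item some infection path inside $W$ spans $[0,t]$ and starts in $A$;
\item some infection path inside $W$ spans $[0,t]$ and ends in $B$;
\item no infection path inside $D$ leads from $A\times\{0\}$ to $B\times\{t\}$.
\end{itemize}
Then $\Pq(E)\le|W|^2/(4q\sqrt m)$.
\end{lemma}

\begin{proof}
Let $N$ be the event in the third item. For $1\le i\le m$, let $H_i(x,y)$ be the event that $A\times\{0\}$ leads to $(x,(i-1)t_0)$ and that $(y,it_0)$ leads to $B\times\{t\}$. It does not depend on the marks and arrows in the window $((i-1)t_0,it_0]$. On $E$, it occurs for some $x,y\in W$. So we can choose $x_i,y_i\in W$ such that $H_i:=H_i(x_i,y_i)$ satisfies $\Pq(N\cap H_i)\ge\Pq(E)/|W|^2$.

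Let $S_i$ be the event that $(x_i,(i-1)t_0)$ leads to $(y_i,it_0)$. The events $S_i$ are independent, and each has probability at least $q$.

Condition on everything outside the $i$-th window. This does not change the probability of $S_i$. The event $N$ is decreasing and $S_i$ is increasing, in the order that adds arrows and removes recovery marks. So their conditional covariance is at most zero, by Harris' inequality. On $H_i$ the two events are disjoint, so there the conditional covariance equals $-\Pq(S_i)$ times the conditional probability of $N$. Averaging gives
\[
\operatorname{Cov}(\mathbf 1_N,\mathbf 1_{S_i})\le-q\,\Pq(N\cap H_i)\le-q\,\Pq(E)/|W|^2 .
\]
Sum over $i$. By Cauchy--Schwarz, $|\operatorname{Cov}(\mathbf 1_N,\sum_i\mathbf 1_{S_i})|\le\sqrt m/4$, and the bound follows.
\end{proof}

We can now reduce (G2) to bounds that are all polynomial in one parameter.

\begin{lemma}\label{lem:poly}
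Let $u$ be a sufficiently large integer, and let $\kappa=1/u$. Suppose that:
\begin{enumerate}
\item[(i)] $D_0$ has total rate at most $u$;
\item[(ii)] $c_{D_0}(x,y)\le\log u$ for all $x,y\in W_0^+$;
\item[(iii)] $T(W_0)\ge u^{64}$.
\end{enumerate}
Then, with $h=u^{62}$, we have $\Pq(O(0,0))\ge1-1/u$.
\end{lemma}

\begin{proof}
By (i), $D_0$ has at most $u$ vertices. Let $x,y\in W_0^+$. By (ii), the process on $D_0$ started from $x$ infects $y$ by time $u^2$ with probability at least $1/u-e^{-u}$. With probability $e^{-1}$, the vertex $y$ then stays infected for one unit of time. Hence
\begin{equation}\label{eq:sometime}
p_t(x,y)\ge u^{-4}\qquad\text{for some integer }t=t(x,y)\le u^2+1 .
\end{equation}

Put $t_0:=u^6$. By (iii) and \eqref{eq:T}, the fully infected process on $W_0$ is alive at time $t_0$ with probability at least $1/2$. So $p_{t_0}(x',y')\ge u^{-3}$ for some $x',y'\in W_0$. Apply \eqref{eq:sometime} to $(x,x')$ and to $(y',y)$, and concatenate the three paths. This gives $p_{t_0+s}(x,y)\ge u^{-11}$ for some $s\le3u^2$. By Lemma~\ref{lem:smooth},
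\[
p_{t_0}(x,y)\ge u^{-22}e^{-9/u}\ge u^{-23}\qquad\text{for all }x,y\in W_0^+ .
\]

Now apply Lemma~\ref{lem:arms} with $m=u^{56}$ to each pair of single vertices, in each of the two time intervals. It shows that (O2) fails with probability at most $2u^2\cdot u^2u^{23}u^{-28}/4=1/(2u)$. By \eqref{eq:T}, (O1) fails with probability at most $2h/u^{64}=2/u^2$.
\end{proof}

\subsection{Choice of scale}

We use the following star estimate \cite[Lemma~11]{FHV}. There is $c_0>0$ such that, for rates $\lambda_1,\lambda_2\le1$ on a star with $k>1/(c_0\lambda_1\lambda_2)$ leaves, the process started from the centre is alive at time $\exp(c_0\lambda_1\lambda_2k)$ with probability at least $1-4(\lambda_1\lambda_2k)^{-1/2}$.

Since $d\ge2$, with probability tending to one $\Lambda_\ell$ contains a type-1 vertex with mark at most $1/\ell$ that has at least $c\ell^{\gamma_1}$ neighbours in $\Lambda_{2\ell}$. Using monotonicity in the rates, and putting $\alpha:=\gamma_1/2$, we get
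\begin{equation}\label{eq:star}
\PP\big(\log T(\Lambda_{8\ell})\ge\ell^\alpha\big)\longrightarrow1\qquad\text{as }\ell\to\infty .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
We will find arbitrarily large $L$, and integers $u\ge\exp(L^{\alpha/2})$, such that with probability at least $1-\frac12L^{-C_1}$,
\begin{equation}\label{eq:goal}
\mathcal R(5L,L^\delta)\text{ holds},\qquad\text{(ii) of Lemma~\ref{lem:poly} holds},\qquad T(\Lambda_L)\ge u^{65}.
\end{equation}

\emph{This is enough.} On $\mathcal R(5L,L^\delta)$, properties (R1), (R3) and (R4) give (G1), and hence (i) of Lemma~\ref{lem:poly}. By (R4) and \eqref{eq:T}, the components of $\Lambda_L$ outside $W_0$ have mean extinction times summing to at most $L^{d+1}\exp(CL^{(2d+2)\delta})$. This is at most $u$, since $(2d+2)\delta<\alpha/2$. So $T(W_0)\ge u^{65}-u\ge u^{64}$.

Lemma~\ref{lem:poly} then gives $\Pq(O(0,0))>1-\varepsilon_0$ at the rates $\lambda$. For each fixed graph, $\Pq(O(0,0))$ is continuous in the rates. So, for a small enough neighbourhood $U$ of $\lambda$, the block $0$ is good with probability at least $1-L^{-C_1}$.

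\emph{Suppose that $\lambda\in\Sv$.} Choose $p$ with $\delta p>4d+2C_1$, and take $K$ and $\eta$ from Proposition~\ref{prop:cost}. For real $\ell\ge1$, define the quantile
\[
w(\ell):=\sup\{w:\ \PP(\log T(\Lambda_{8\ell})\ge w)\ge\eta\}<\infty .
\]
Then $\log T(\Lambda_{8\ell})$ is at least $w(\ell)$ with probability at least $\eta$, and exceeds $w(\ell)$ with probability at most $\eta$. By \eqref{eq:star}, $w(\ell)\ge\ell^\alpha$ for large $\ell$. It follows that there are arbitrarily large $\ell$ with
\begin{equation}\label{eq:jump}
w(\ell^{1+\delta})\ge70\,w(\ell).
\end{equation}
Otherwise, for some large $\ell_1$ and all $j$, we would have $\ell_1^{\alpha(1+\delta)^j}\le70^jw(\ell_1)$, which is false for large $j$.

Take a large $\ell$ satisfying \eqref{eq:jump}, and put
\[
L:=\lceil\ell^{1+2\delta}\rceil,\qquad u:=\lceil e^{w(\ell)}\rceil,\qquad\kappa:=1/u .
\]
Since $L\le\ell^2$, we have $u\ge\exp(L^{\alpha/2})$. The box $\Lambda_L$ contains at least $c\ell^{d\delta}$ disjoint translates of $\Lambda_{8\ell^{1+\delta}}$. They are independent, so it is very likely that one of them has $\log T\ge70w(\ell)$. In that case $T(\Lambda_L)\ge u^{65}$.

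Let $s$ be the largest power of $K$ that is at most $\ell$. By the choice of $\kappa$, Proposition~\ref{prop:cost} applies. With Markov's inequality it gives
\[
\PP\big(X_s(z)>s^\delta\text{ for some }z\in s\Z^d\cap\Lambda_{3L}\big)\le CL^ds^{2d-\delta p}=o(L^{-C_1}).
\]
Assume that this event fails and that $\mathcal R(5L,L^\delta)$ holds. By (R4), every vertex of $W_0^+$ is joined to $\B\cap\Lambda_{2L+L^\delta}$ by a path with at most $CL^{(d+1)\delta}$ vertices. As in \eqref{eq:crude}, any two vertices of this set are linked through at most $CL/s$ boxes $\Lambda_s(z)$. So for all $x,y\in W_0^+$,
\[
c_{D_0}(x,y)\le CL^{(d+1)\delta}+C(L/s)s^\delta\le\ell^{(2d+3)\delta}\le\ell^\alpha\le\log u .
\]
This proves \eqref{eq:goal}.

\emph{Suppose instead that $\PP(T(\Lambda_n)\ge\exp(n^{1+\varepsilon}))$ is bounded below along a subsequence.} We may take $\varepsilon\le1$. Along this subsequence, put $L:=\lceil n^{1+\varepsilon/4}\rceil$ and $u:=\lceil\exp(L^{1+\varepsilon/4})\rceil$. Considering disjoint translates of $\Lambda_n$, we see that very likely $T(\Lambda_L)\ge\exp(n^{1+\varepsilon})\ge u^{65}$.

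Now apply (R3) and (R4) with $r=L^{\delta\wedge(\varepsilon/(8d))}$. Very likely, any two vertices of $W_0^+$ are joined in $D_0$ by a path with at most $CL^{1+\varepsilon/8}$ edges. The cost of such a path is at most $\log u$. So \eqref{eq:goal} holds again.
\end{proof}

\section{Consequences of the block condition}\label{s:suf}

In the first two subsections, we assume the block condition with data $L,h,U$. Blocks at $\ell^\infty$-distance greater than $8L$ are good independently. Let $\K$ be the infinite component of good blocks. We use the terms \emph{cluster}, \emph{hole} and \emph{chain} from the Appendix. We fix $C_1:=(a+1)C_*$, where $C_*$ is the constant of Lemma~\ref{lem:chain} for $k=8$. The constant $L_0$ is taken large enough for the inequalities below.

\subsection{Comparison with oriented percolation}

A \emph{walk} is a nearest-neighbour sequence $(z_i)_{0\le i\le N}$ of good blocks, with $N\le\infty$, that visits each block at most $2d+2$ times.

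\begin{lemma}\label{lem:op}
For a suitable $\varepsilon_0=\varepsilon_0(d)$, there are absolute constants $c_1,C_2>0$ with the following property. Take a walk, an integer $1\le m\le N$ and rates in $U$. Start the process on $\bigcup_iD_{z_i}$ with $W_{z_0}\cup\dots\cup W_{z_m}$ infected. Then, with probability at least $1-C_2e^{-c_1m}$, it is alive at time $he^{c_1N}$ (at all times, if $N=\infty$).
\end{lemma}

\begin{proof}
Call $(i,k)$ open if $O(z_i,k)$ occurs. Allow steps from $(i,k)$ to $(i',k+1)$ when $|i-i'|\le1$. Consider an open path $(i_k,k)_k$ with $i_0\le m$, and let $g_k$ be the infection path supplied by (O1) at its $k$-th site.

The point $(g_0(h),h)$ is infected. Both $g_k$ and $g_{k+1}$ lie in $W^+_{z_{i_k}}$ and span $[(k+1)h,(k+2)h]$. So by (O2), if $g_k((k+1)h)$ is infected at time $(k+1)h$, then $g_{k+1}((k+2)h)$ is infected at time $(k+2)h$. Thus the process is alive for as long as the open path continues.

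The events $O(z_i,k)$ have a dependency graph whose degree is bounded in terms of $d$. By \cite[Theorem~1.3]{LSS}, if $\varepsilon_0$ is small, they dominate independent events of probability as close to $1$ as we wish. For independent sites we use the standard contour estimate \cite[Section~10]{Dur}. A blocking contour either encloses the starting segment and has length at least $m$, or crosses the strip below height $e^{c_1N}$ and has length at least $N$. The total probability of such contours is at most $C_2e^{-c_1m}$.
\end{proof}

\subsection{A surviving infection finds the good blocks}

Call a vertex \emph{anchored} if it belongs to $W_z$, or is adjacent to a vertex of $W_z$, for some $z\in\K$.

\begin{lemma}\label{lem:anchor}
Almost surely, every infinite self-avoiding path in $\G$ contains infinitely many anchored vertices.
\end{lemma}

\begin{proof}
Put $r:=L^\delta$, and assign to each vertex $x$ the nearest point $z(x)\in L\Z^d$. Let $x$ be a vertex that is not anchored.

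If $z(x)\in\K$, then $\varrho(x)\le4\sqrt d\,r$. Otherwise (G1) and \eqref{eq:radius} would give $x$ a neighbour in $\Lambda_L(z(x))$ at distance at least $2r$, and $x$ would belong to $W_{z(x)}$.

If $z(x)\notin\K$, let $O$ be the cluster whose hole is the maximal one containing $z(x)$. There is $z'\in\K$ within distance $CL|O|$ of $x$. The set $W_{z'}$ is non-empty by (G2), so it contains an edge, and hence vertices of all types. Since $x$ is not anchored, $\varrho(x)\le CL|O|$.

Consider a path of non-anchored vertices $x$ that all have $z(x)\in\K$. By \eqref{eq:radius} and $a\delta<1$, its edges have length at most $L/4$. It stays within distance $2r$ of its first vertex, since otherwise that vertex would be anchored.

An infinite self-avoiding path of non-anchored vertices must therefore visit holes infinitely often, and so it visits infinitely many holes. By \eqref{eq:radius}, the clusters $O,O'$ of two successive visits are at lattice distance at most $CL^a(|O||O'|)^a$. Erasing loops gives $A$-chains of arbitrarily large size from one site, with $A=CL^a$. Here $C$ depends only on $d$ and $a$, so $L^{-C_1}\le A^{-C_*}$ for $L\ge L_0$. By Lemma~\ref{lem:chain}, such chains almost surely do not exist.
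\end{proof}

For each $z\in\K$, fix an infinite self-avoiding path $z=z_0,z_1,\dots$ in $\K$. Given $m$, let $V_z$ be the union, over $i\le m$, of the component of $D_{z_i}$ containing $W^+_{z_i}$. By (G1), $V_z$ is connected and has at most $(m+1)L^{d+1}$ vertices.

Fix a finite initial set $A$. Let $I_{m,n}$ be the event that, at some time before $n$, the process on $\Lambda_n$ has infected all of $V_z$ simultaneously, for some $z\in\K$. These events increase with $n$.

\begin{lemma}\label{lem:ignite}
For every $m$ and all rates in $U$, almost surely on survival, $I_{m,n}$ occurs for some $n$.
\end{lemma}

\begin{proof}
For each anchored $x$, choose a corresponding $z$ and put $V(x):=\{x\}\cup V_z$. This set is connected and has at most $J:=1+(m+1)L^{d+1}$ vertices. Suppose that $x$ is infected. With probability at least some $c=c(J,U)>0$, all of $V(x)$ is infected one time unit later, using only the marks and arrows inside $V(x)$. Call this a \emph{trial} at $x$.

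Run the process on $\Lambda_n$. Start a trial at each anchored vertex $x$ when it is first infected, unless $V(x)$ meets the set of an earlier trial. The trials use disjoint parts of the graphical construction. So each succeeds with probability at least $c$, given the past and the outcomes of the earlier trials. The probability that $j$ trials are started and all fail is thus at most $(1-c)^j$.

On survival, the vertices that are ever infected contain an infinite self-avoiding path, by K\"onig's lemma. By Lemma~\ref{lem:anchor}, infinitely many of them are anchored. As $\G$ is locally finite, we can find $jJ$ of these whose sets $V(x)$ are disjoint. For large $n$, they are all infected by the process on $\Lambda_n$. The set of one trial meets at most $J$ of their sets, so at least $j$ trials are started. A successful trial implies $I_{m,n'}$ for some $n'$. Let $n\to\infty$ and then $j\to\infty$.
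\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suf}]
By the strong Markov property and Lemma~\ref{lem:op} with $N=\infty$,
\begin{equation}\label{eq:lsc}
\theta^\G_\mu(A)\ge(1-C_2e^{-c_1m})\,\Pq_\mu(I_{m,n})\qquad\text{for all }\mu\in U .
\end{equation}
Taking $m$ large and $A=V_z$ shows that $\lambda\in\Sv$. The right side of \eqref{eq:lsc} is continuous in $\mu$. By Lemma~\ref{lem:ignite}, its supremum over $m$ and $n$ is $\theta^\G_\mu(A)$. This proves (i).

For (ii), we use Lemma~\ref{lem:chain} and the ergodic theorem. Almost surely, for all large $n$, every hole meeting $\Lambda_{3n}$ has diameter at most $\sqrt n$, and every cube of side $n$ in $\Lambda_{3n}$ contains at least $c'n^d$ blocks of $\K$. Here $c'>0$ depends only on $d$ and $L$.

Fix $z\in\K$ and $m$, and let $Q\supset\Lambda_{\varepsilon n}$ have side $2n$, with $n$ large. Consider the good blocks $z'$ with $D_{z'}\subset Q$. The component of $z$ among them contains $z_0,\dots,z_m$. By rerouting lattice paths around holes, it also contains all blocks of $\K$ in the central cube of side $n$. Follow $z_0,\dots,z_m$, and then traverse a spanning tree of this component depth first. This is a walk with $N\ge c'n^d$.

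Put $c:=c_1c'/2$. By Lemma~\ref{lem:op}, for any fixed $m$ and $n_0$, the lower limit in (ii) is at least $(1-C_2e^{-c_1m})\Pq(I_{m,n_0})$. Let $n_0\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Propositions~\ref{prop:nec} and~\ref{prop:suf}, the block condition holds at $\lambda$ if and only if $\lambda\in\Sv$. The conclusions (i) and (ii) of Proposition~\ref{prop:suf} are translation invariant and hold for all vertices. By Mecke's formula \cite[Theorem~4.1]{LP}, they therefore also hold for an extra vertex at the origin.

\emph{Part (I).} The block condition is invariant under $\lambda\mapsto\lambda^\dagger$, and hence so is $\Sv$. By Proposition~\ref{prop:suf}(i) and Fatou's lemma, $\theta_i$ is lower semicontinuous at each point of $\Sv$. At other points this is trivial.

For upper semicontinuity, note that $\theta_i=\inf_k\PP(\text{at least $k$ vertices are ever infected})$. Given the graph, each of these probabilities is an absorption probability of a finite Markov chain, and is continuous in $\lambda$. Bounded convergence gives the same for its average.

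\emph{Part (III).} Let $c$ be the constant of Proposition~\ref{prop:suf} at $\lambda^\dagger\in\Sv$. By time reversal, the infected set at time $t_n$ has the law of
\[
S_n:=\{x\in\Lambda_n:\ \text{the $\lambda^\dagger$-process on $\Lambda_n$ started from $x$ is alive at time }t_n\}.
\]
In the same graphical construction, let $S$ be the set of vertices from which the $\lambda^\dagger$-process on $\G$ survives. By the ergodic theorem, the proportion of type-$i$ vertices of $\Lambda_n$ that lie in $S$ converges to $\theta_i(\lambda^\dagger)$.

Add a type-$i$ vertex $x$ with a uniform mark at $n\zeta$, where $\zeta\in(-1,1)^d$ is fixed. Since $t_n\to\infty$, we have $\PP(x\in S_n\setminus S)\to0$. By Proposition~\ref{prop:suf}(ii), $\liminf_n\PP(x\in S_n)\ge\theta_i(\lambda^\dagger)=\PP(x\in S)$. Hence $\PP(x\in S_n\triangle S)\to0$. Mecke's formula and dominated convergence give $\EE|S_n\triangle(S\cap\Lambda_n)|=o(n^d)$, which proves (III).

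\emph{Part (II).} Let $\lambda\in\Sv$. The lower bound is (III) with $t_n=e^{cn^d}$, because $\theta_1(\lambda^\dagger)>0$. The mean degree is finite, so with probability tending to one $\Lambda_n$ has at most $Cn^d$ vertices and edges. The upper bound then follows from \eqref{eq:T}.

If $\lambda\notin\Sv$, the block condition fails. By Proposition~\ref{prop:nec}, $\PP(T(\Lambda_n)\ge\exp(n^{1+\varepsilon/2}))\to0$, and \eqref{eq:T} gives the claim.

\emph{Part (IV).} We may assume $\lambda\in\Sv$. By time reversal, $\nu(\xi\cap B\ne\varnothing)=\theta^\G_{\lambda^\dagger}(B)$. So it suffices to prove that, for all finite $A$ and $B$,
\begin{equation}\label{eq:cc}
\Pq(\xi^A_t\cap B\neq\varnothing)\longrightarrow\theta^\G_\lambda(A)\,\theta^\G_{\lambda^\dagger}(B).
\end{equation}
The upper bound follows from the independence of the two halves of $[0,t]$. For the lower bound, we may assume that $A$ and $B$ lie in the infinite component.

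Put $n:=\lceil(\log t)^{2/3}\rceil$ and $r:=n^{1/(8d)}$. Almost surely, $\mathcal R(3n,r)$ holds for all large $n$. Let $W$ be the union of the components of $\Lambda_n$ with diameter at least $2r$. For large $t$ it contains $A$ and $B$. By (R3) and (R4), any two of its vertices are joined in $D:=\Lambda_{2n}$ by a path with at most $t_0:=\lceil n^{5/4}\rceil$ edges. So $p_{t_0}(x,y)\ge e^{-Ct_0}$ for $x,y\in W$. Since $t\ge\exp((n-1)^{3/2})$, the bound in Lemma~\ref{lem:arms} tends to zero.

On the other hand, $t\le e^{cn^d}$ for large $t$. Apply Proposition~\ref{prop:suf}(ii) at $\lambda$ and at $\lambda^\dagger$, and use Harris' inequality. The first two items of Lemma~\ref{lem:arms} then hold together with probability at least $\theta^\G_\lambda(A)\theta^\G_{\lambda^\dagger}(B)-o(1)$. This proves \eqref{eq:cc}. \qed

\appendix
\section{Geometry of the network}

\subsection{Holes and chains}

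Let the sites of $\Z^d$ be good or bad according to a stationary field. Assume that each site is bad with probability at most $q$, and that sets of sites at $\ell^\infty$-distance greater than $k$ are independent. Two sites are $*$-adjacent if their $\ell^\infty$-distance is $1$.

A \emph{cluster} is a $*$-connected component of bad sites. The \emph{hole} of a finite cluster $O$ is the complement of the infinite nearest-neighbour component of $\Z^d\setminus O$. It has $\ell^\infty$-diameter less than $|O|$. An \emph{$A$-chain from $z$} is a sequence of distinct clusters $O_1,\dots,O_j$ such that $z$ lies in the hole of $O_1$ and
\[
\operatorname{dist}(O_i,O_{i+1})\le A(|O_i||O_{i+1}|)^a\qquad\text{for all }i<j .
\]
Its \emph{size} is $\sum_i|O_i|$.

\begin{lemma}\label{lem:chain}
There is $C_*=C_*(d,k,a)$ with the following property. If $A\ge2$ and $q\le A^{-C_*}$, then all clusters are almost surely finite. Moreover, for $m\ge1$, the probability that there is an $A$-chain from a given site with size at least $m$ is at most $2^{-m}$.
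\end{lemma}

\begin{proof}
We count the possible sequences of disjoint $*$-connected sets of total size $m$. There are at most $2^m$ choices for their sizes $m_1,\dots,m_j$. Given one of its sites, the $i$-th set has at most $C^{m_i}$ shapes. That site can be chosen in at most $(3m_1)^d$ ways if $i=1$. If $i>1$, it can be chosen in at most $m_{i-1}(3A(m_{i-1}m_i)^a)^d$ ways.

So there are at most $(CA^d)^m$ sequences. Each consists of bad sites with probability at most $q^{m/(2k+1)^d}$. Summing over sizes at least $m$ gives the bound when $C_*$ is large. The same count for a single set excludes infinite clusters.
\end{proof}

In this situation, let $\K$ be the set of sites that lie in no hole. It has density at least $1/2$. Every other site lies in a maximal hole, since two holes are nested or disjoint. The sites adjacent to a maximal hole from outside belong to $\K$. Indeed, a hole containing such a site would contain the whole cluster next to it, and hence its hole.

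We use Kesten's boundary lemma, in the form proved in \cite{Tim}. For a finite $*$-connected set $O$, the sites that are $*$-adjacent to $O$ and lie in the infinite component of $\Z^d\setminus O$ form a nearest-neighbour connected set. If $O$ is a cluster, these sites are good. So any lattice path between two sites of $\K$ can be \emph{rerouted} through good sites, along the boundaries of the clusters that it meets. In particular, $\K$ is the unique infinite component of good sites.

\subsection{Proof of Lemma~\ref{lem:reg}}

Apply the above to the cells, calling a cell good if it is full. The cells are independent, and $q\le2\exp(-\beta(2d)^{-d})$. Let $A=A(d,a)$ be the constant that appears below, and choose $\beta_0$ so that $q\le A^{-C_*}$. Then $\B$ is the set of vertices in the cells of $\K$.

By Poisson tail bounds and Lemma~\ref{lem:chain}, the following are very likely:
\begin{itemize}
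\item every cube of side $r$ in $\Lambda_{2n}$ has at most $r^{d+1}$ vertices;
\item every hole meeting $\Lambda_{2n}$ has diameter at most $\sqrt r$.
\end{itemize}
Assume both. Every cube of side $r/\sqrt d$ in $\Lambda_{2n}$ then contains a cell of $\K$. A finite component of full cells lies in a hole. This gives (R1).

For (R3), join the two cells by a monotone lattice path and reroute it. The new path is covered by $C\ell/r$ cubes of side $r$. The vertices in its cells induce a connected graph with at most $C\ell r^d$ vertices.

For (R2), let $x\in\Lambda_n$ be a vertex that is not $r$-core. By \eqref{eq:radius}, the ball of radius $\varrho(x)\wedge r$ around $x$ contains no cell of $\K$. So $\varrho(x)<r$, and the cell of $x$ lies in a maximal hole, with cluster $O$ say. The cells bordering this hole belong to $\K$, so $\varrho(x)\le C_d|O|$.

By \eqref{eq:radius} again, the clusters $O,O'$ of two adjacent such vertices are at lattice distance at most $A(|O||O'|)^a$, for a constant $A=A(d,a)\ge2$. After loop erasure, a path of such vertices gives an $A$-chain from the cell of its first vertex to the cluster of its last vertex. If this chain has size $m$, the two vertices are within distance $Cm^{2a+1}$.

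So a failure of (R2) produces an $A$-chain of size at least $cr^{1/(2a+1)}$ from a cell meeting $\Lambda_n$. By Lemma~\ref{lem:chain} and a union bound, it is very likely that there is none. \qed

\subsection{Proof of Lemma~\ref{lem:long}}

Let $\gamma:=\gamma_1\vee\gamma_2<1$ and $f(y):=(5/\ell)^d(1\vee|y|_\infty/\ell)^{-d/\gamma}$. The expected number of vertices $y$ with mark at most $f(y)$ is bounded by
\[
2\beta\,5^d\int_{\R^d}(1\vee|z|_\infty)^{-d/\gamma}\,\mathrm dz<\infty ,
\]
which does not depend on $\ell$. So there is no such vertex with probability at least some $\eta_0>0$.

On this event, let $x\in\Lambda_\ell$ and let $y$ satisfy $t:=|y|_\infty/\ell\ge2$. In either model, an edge between them would have length at most
\[
2(\ell/5)^{\gamma_1+\gamma_2}\,t\le2\ell t/5 .
\]
But $|x-y|\ge\ell t/2$, so there is no such edge. \qed

\end{document}
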